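\documentclass[a4paper,centertags,oneside,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathscr C}
\newcommand{\cA}{\mathscr A}
\newcommand{\cP}{\mathscr P}
\newcommand{\cS}{\mathscr S}
\newcommand{\mD}{\mathcal D}
\newcommand{\mL}{\mathcal L}
\newcommand{\mH}{\mathcal H}
\newcommand{\bD}{\mathbf D}
\newcommand{\bL}{\mathbf L}
\newcommand{\bK}{\mathbf K}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bE}{\mathbf E}
\newcommand{\bb}{\mathbf b}
\newcommand{\gm}{\mathsf g}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\IW}{I_{\det\overline W^{\,*}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

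\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Toeplitz kernels for lower energy forms]
{A direct proof of the Toeplitz kernel expansion for lower energy forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Berezin-Toeplitz quantization, Kodaira Laplacian, spectral projection,
harmonic oscillator}

\begin{abstract}
Let $L$ be a Hermitian holomorphic line bundle over an arbitrary Hermitian manifold.
We give a short, self-contained proof of the theorem of Hsiao and Marinescu on the kernels
of Toeplitz operators acting on lower energy $(0,q)$-forms with values in $L^k$.
The Toeplitz kernel is obtained by projecting the kernel of a multiplication operator onto
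the null space of $K\mapsto\Box_kK+K\Box_k$. Transversally to the diagonal this operator
is a harmonic oscillator, and the projection is given by an explicit formula.
We use no Fourier integral operators, no stationary phase formula and no prior
asymptotics of a Bergman or spectral kernel. The remainders improve to $O(k^{-\infty})$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Berezin-Toeplitz quantization turns a function $f$ on a complex manifold into the operator
$PfP$, where $P$ projects onto a chosen space of sections of a high power $L^k$ of a line
bundle \cite{Ber74,BdMG81}. For a positive bundle on a compact manifold one takes the
holomorphic sections, and the behavior as $k\to\infty$ is well understood
\cite{BMS94,Cha03,MM07}. The same choice works on non-compact manifolds under a spectral gap
condition; see \cite{ILMM26} for recent results.

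Hsiao and Marinescu \cite{HM17} removed all global hypotheses by taking the $(0,q)$-forms of
energy at most $k^{-N}$ for the Kodaira Laplacian. Their main result,
\cite[Theorem 1.1]{HM17}, describes the kernel of $PfP$ wherever the curvature of $L$ is
non-degenerate. Its proof starts from the asymptotics of $P$ obtained in \cite{HM14}, which
rest on a microlocal Hodge decomposition for the Kohn Laplacian of a CR manifold. It continues
with estimates in extremal orthonormal bases and with the complex stationary phase method of
Melin and Sj\"ostrand \cite{MS75}.

There are several other approaches to expansions of this type. For curvature of mixed
signature on a compact manifold, Berman and Sj\"ostrand \cite{BS07} use a heat equation with
complex phase, while Ma and Marinescu \cite{MM06,MM07} use analytic localization and
rescaling, as in \cite{DLM06}. Related resolvent methods for magnetic Laplacians are
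developed in \cite{Cha21,Kor20}. The elementary proofs \cite{BBS08,HKSX16} concern
holomorphic sections, that is, $q=0$, and so do the recent full expansions
\cite{Tsa25,Chi26}. For general $q$ the scaling argument of \cite{Chi23} gives the leading
term. In these works one first analyzes $P$, and the kernel of $PfP$ then requires a
composition.

In this paper we construct the kernel of $PfP$ directly. Besides Taylor's formula, the tools
are interior elliptic estimates, Hermite functions, Borel's lemma and the spectral theorem.
No result of \cite{HM14,HM17} is used. Our assumptions are the following.
\begin{itemize}
\item[(A)] $(M,\Theta)$ is a connected Hermitian manifold of complex dimension $n$,
$(L,h)$ is a Hermitian holomorphic line bundle on $M$, and $0\le q\le n$.
\item[(B)] $f,g\in\cC^\infty(M)$ are bounded.
\item[(C)] $N>1$, and $\lambda=\lambda_k$ satisfies $k^{-N}\le\lambda\le k^{1-1/N}$.
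\end{itemize}

Let $R^L$ be the Chern curvature of $L$. Define $\dot R^L\in\End(T^{1,0}M)$ by
$R^L(w,\ol w')=\langle\dot R^Lw,w'\rangle$. Let $M(j)$ be the open set where $\dot R^L$ is
invertible and has exactly $j$ negative eigenvalues. Over $M(j)$ the corresponding
eigenvectors span a bundle $W$, and $\IW$ denotes the orthogonal projection onto the line
$\det\ol W^{\,*}\subset\Lambda^{0,j}(T^*M)$. Let $\Box^{(q)}_k$ be the Gaffney extension of
the Kodaira Laplacian on $L^k$-valued $(0,q)$-forms, let $P^{(q)}_{k,\lambda}$ be its
spectral projection for $[0,\lambda]$, and put
\[
T^{(q),f}_{k,\lambda}=P^{(q)}_{k,\lambda}\,f\,P^{(q)}_{k,\lambda}.
\]

Kernels are taken with respect to $dv_M=\Theta^n/n!$ and are written in unit frames of $L$.
When we say that $L$ is trivial on $D_0\Subset M$, the frame is understood to be smooth near
$\ol D_0$, so that $\cC^m$ norms on $D_0$ make sense. We write $b\in S^n$ if every derivative
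of $b(x,y,k)$ is uniformly $O(k^n)$, and $b\sim\sum_rb_rk^{n-r}$ if
$b-\sum_{r<R}b_rk^{n-r}\in S^{n-R}$ for all $R$.

\begin{thm}\label{t:main}
Assume (A), (B), (C). Let $D_0\Subset M(j)$ and $D_1\Subset M$ be open sets on which $L$ is
trivial. If $j\ne q$, or if $j=q$ and $\ol D_0\cap\ol D_1=\emptyset$, then for all $m\in\N$
\begin{equation}\label{e:main1}
\big|T^{(q),f}_{k,\lambda}(x,y)\big|_{\cC^m(D_0\times D_1)}=O(k^{-\infty}).
\end{equation}
If $j=q$, there are a phase $\Psi\in\cC^\infty(D_0\times D_0)$ and a symbol
$b_f\sim\sum_{r\ge0}b_{f,r}k^{n-r}$ in $S^n$ on $D_0\times D_0$, with values in
$\Lambda^{0,q}(T^*M)\boxtimes(\Lambda^{0,q}(T^*M))^*$, such that for all $m\in\N$
\begin{equation}\label{e:main2}
\big|T^{(q),f}_{k,\lambda}(x,y)-e^{ik\Psi(x,y)}b_f(x,y,k)\big|_{\cC^m(D_0\times D_0)}
=O(k^{-\infty}).
\end{equation}
Neither $\Psi$ nor $b_f$ depends on $N$ or $\lambda$. Moreover,
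\begin{equation}\label{e:main3}
b_{f,0}(x,x)=(2\pi)^{-n}f(x)\,|\det\dot R^L(x)|\,\IW(x),
\end{equation}
and, for some $c>0$,
\begin{equation}\label{e:main4}
\Psi(x,y)=-\ol{\Psi(y,x)},\quad
\operatorname{Im}\Psi(x,y)\ge c\operatorname{dist}(x,y)^2,\quad
\Psi(x,y)=0\Leftrightarrow x=y.
\end{equation}
\end{thm}

For $\lambda=k^{-N}$ this contains \cite[Theorem 1.1]{HM17}, where the right-hand sides of
\eqref{e:main1} and \eqref{e:main2} are $O(k^{2n-\frac N2+2m})$. A few more lines give the
composition theorem \cite[Theorem 1.3]{HM17}, with the same improvement.

\begin{thm}\label{t:comp}
Theorem \ref{t:main} holds, with the same phase, for
$T^{(q),f}_{k,\lambda}\circ T^{(q),g}_{k,\lambda}$ in place of $T^{(q),f}_{k,\lambda}$.
The symbol $b_f$ is replaced by a symbol $b_{f,g}$, and $f$ is replaced by $fg$ in
\eqref{e:main3}.
\end{thm}

The idea is to let the Laplacian act on kernels from both sides. Put
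$\mD=\ol\pr_k+\ol\pr^{\,*}_k$ and
\begin{equation}\label{e:L}
\mD_1K=\mD\circ K,\qquad \mD_2K=K\circ\mD,\qquad
\mL K=(\mD_1^2+\mD_2^2)K=\Box_kK+K\Box_k.
\end{equation}
At distance $k^{-1/2}$ from the diagonal, $k^{-1}\mL$ is a harmonic oscillator to leading
order. This oscillator is invertible on kernels that change the parity of the form degree.
Hence
\[
K=f-\mD_1\mL^{-1}\mD_1f-\mD_2\mL^{-1}\mD_2f
\]
makes sense as a formal series. It solves $\mL K=0$, which forces it to have the form
$e^{ik\Psi}b_f$. Furthermore $f-K$ lies in the range of every power of $\mL$, so it is
negligible between two low energy projections. Thus $PfP$ agrees with $K$.

Several ingredients have well-known sources. Formal series in $k^{-1/2}$ and the parity
argument are used as in \cite{DLM06,MM07}. The formula for $K$ is a two-sided version of
Kohn's formula for a harmonic projection in terms of the inverse Laplacians in the adjacent
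degrees, cf.\ \cite{BG88}. That a twisted Laplacian and its conjugate add up to a Hermite
operator is classical \cite{Tha93}. The phase is found as in the WKB construction at a
potential well \cite[Chapter 3]{DS99}. Toeplitz kernels are treated as states concentrated on
the diagonal in \cite{Cha03}, and the use of the spectral theorem on approximate null
solutions comes from \cite{HM14}. What is new, to our knowledge, is the application of the
Hodge formula for $\mL$ to the multiplication operator itself.

Section \ref{s:prelim} contains the local formulas and the elliptic estimates. The phase is
constructed in Section \ref{s:phase}, and the harmonic oscillator appears in Section
\ref{s:model}. In Section \ref{s:exp} we prove the expansion for compactly supported $f$.
Theorems \ref{t:main} and \ref{t:comp} are deduced from it in Section \ref{s:proof}.

\section{Preliminaries}\label{s:prelim}

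\noindent\textbf{Notation.}
We treat all degrees together. Put $\Lambda=\bigoplus_q\Lambda^{0,q}(T^*M)$,
$\Box_k=\bigoplus_q\Box^{(q)}_k$ and $P=\bigoplus_qP^{(q)}_{k,\lambda}$. About the Gaffney
extension we use only that it is non-negative and self-adjoint, that its domain contains the
smooth forms with compact support, and that it acts as the differential operator $\mD^2$
\cite[Proposition 3.1.2]{MM07}. We write $\End^+\Lambda$ and $\End^-\Lambda$ for the
endomorphisms that preserve and reverse the parity of the degree. For families of bounded
operators on $L^2(M,\Lambda\otimes L^k)$, the notation $B\equiv B'$ means
$\|B-B'\|=O(k^{-\infty})$.

\medskip
\noindent\textbf{The Kodaira Laplacian in a frame.}
In a unit frame of $L$ the connection on $L^k$ is $d+ikA$, where $A$ is a real $1$-form and
$R^L=i\,dA$. Choose real coordinates $x_1,\dots,x_{2n}$ and a unitary frame of
$\Lambda^{0,1}(T^*M)$. Let $\gm^{ab}$ be the inverse Riemannian metric, and put
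$dv_M=\rho\,dx$ and $\nabla_a=\pr_{x_a}+ikA_a$. Then
\[
\mD=\sum_ac^a\nabla_a+c^0,\qquad c^ac^b+c^bc^a=-\gm^{ab}\quad(1\le a,b\le 2n),
\]
with coefficients in $\End^-\Lambda$ that do not depend on $k$. Since
$[\nabla_a,\nabla_b]=kR^L(\pr_a,\pr_b)$, squaring gives
\begin{equation}\label{e:box}
\Box_k=-\frac12\sum\gm^{ab}\nabla_a\nabla_b+kV+\sum B^a\nabla_a+B^0,\qquad
V=\frac12\sum c^ac^bR^L(\pr_a,\pr_b),
\end{equation}
where $B^a,B^0$ do not depend on $k$.

At a given point let $w_1,\dots,w_n$ be an orthonormal eigenbasis of $\dot R^L$, with
eigenvalues $\mu_\nu$ and dual basis $w^\nu$. The principal part of $\mD$ is
$\sum(\ol w^\nu\wedge\nabla_{\ol w_\nu}-\iota_{\ol w_\nu}\nabla_{w_\nu})$. Hence
$V=\sum\mu_\nu(\ol w^\nu\wedge\iota_{\ol w_\nu}-\frac12)$, that is,
\begin{equation}\label{e:V}
V\ol w^J=\Big(\epsilon_J-\frac12\sum_\nu|\mu_\nu|\Big)\ol w^J,\qquad
\epsilon_J=\sum_{\nu\in J,\ \mu_\nu>0}\mu_\nu+\sum_{\nu\notin J,\ \mu_\nu<0}|\mu_\nu|.
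\end{equation}
On $M(j)$ we have $\epsilon_J>0$, unless $\ol w^J$ spans $\det\ol W^{\,*}$, in which case
$\epsilon_J=0$.

The operators \eqref{e:L} are differential operators acting on kernels $K(x,y)$, and $\mD_1$
commutes with $\mD_2$. The operators $\mD_1$ and $\mD_1^2$ are given by the formulas above in
the variable $x$. As $\mD$ is formally self-adjoint, $\mD_2$ and $\mD_2^2$ are given by the
same formulas in $y$, with $\nabla_a$ replaced by $\nabla'_a=\pr_{y_a}-ikA_a(y)$ and with the
adjoints of the coefficients multiplying on the right.

\medskip
\noindent\textbf{Elliptic estimates.}
We only need bounds that are polynomial in $k$.

\begin{lem}\label{l:ell}
Every $u\in\Ran P$ is smooth, and $|u|_{\cC^m(Y)}\le C_{Y,m}k^{2(m+n+1)}\|u\|$ on each compact
subset $Y$ of a coordinate patch as above. If $B$ is bounded uniformly in $k$, then $PBP$ has
a smooth kernel, and each derivative of this kernel is locally bounded by a power of $k$.
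\end{lem}

\begin{proof}
By \eqref{e:box}, $\Box_k$ is a fixed elliptic operator plus terms of order at most one with
coefficients $O(k^2)$. So $u$ is smooth, and for $\Omega\Subset\Omega'$ relatively compact in
the patch and $m\ge0$ the interior estimate gives
\[
\|u\|_{H^{m+1}(\Omega)}\le C\big(\|\Box_ku\|_{H^m(\Omega')}+k^2\|u\|_{H^m(\Omega')}\big).
\]
Since $\Box_ku\in\Ran P$ and $\|\Box_ku\|\le k\|u\|$, induction yields
$\|u\|_{H^m(\Omega)}\le Ck^{2m}\|u\|$. The Sobolev embedding gives the first claim.
Consequently the evaluation $\mathrm{ev}_x\colon u\mapsto(Pu)(x)$ is smooth in $x$ in
operator norm, with polynomially bounded derivatives. The kernel of $PBP$ is
$\mathrm{ev}_x\,B\,\mathrm{ev}_y^*$.
\end{proof}

\begin{lem}\label{l:interp}
Let $B\equiv0$. Suppose that on an open subset of $M\times M$ the kernel of $B$ is smooth and
each of its derivatives is locally bounded by a power of $k$. Then each derivative is locally
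$O(k^{-\infty})$ on this set.
\end{lem}

\begin{proof}
In coordinates, mollify the kernel in both variables at scale $\varepsilon$. A derivative of
order $m$ of the mollified kernel is a matrix coefficient of $B$ between two forms whose norms
have product $O(\varepsilon^{-2n-m})$. It differs from the same derivative of the kernel by
$O(\varepsilon k^{C_m})$. Take $\varepsilon=k^{-R}$ with $R$ arbitrarily large.
\end{proof}

\section{Construction of the phase function}\label{s:phase}

From now on we fix $j$ and an open set $D\subset M(j)$ carrying a unit frame of $L$. A
\emph{chart} is a coordinate patch $U\Subset D$ as in Section \ref{s:prelim}. A function on
$D\times D$ is \emph{flat} if it vanishes to infinite order on the diagonal.

For $Z\in T_yM$ let $Z_{(\nu)}$ be its component in the real plane determined by $w_\nu$. Put
\[
\varphi_2(y,Z)=\frac14\sum_\nu|\mu_\nu|\,|Z_{(\nu)}|^2,\qquad
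\beta(y,Z)=\frac12\,dA_y(Z,\cdot\,)\in T^*_yM.
\]
The quadratic form $\varphi_2$ is positive definite. It is smooth in $y$, because it is
determined by $|\dot R^L|$ and $\dot R^L$ is invertible. We have
\begin{equation}\label{e:beta}
|\beta|^2=\frac14\sum_\nu\mu_\nu^2|Z_{(\nu)}|^2=|d_Z\varphi_2|^2.
\end{equation}

Choose a real function $\theta\in\cC^\infty(D\times D)$ with $\theta(x,y)=-\theta(y,x)$ and
$d_x\theta=-A$ on the diagonal. In a chart,
$\theta_U=-\frac12\sum_a(A_a(x)+A_a(y))(x_a-y_a)$ has these properties. So we may take
$\theta=\sum_U\chi_U(x)\chi_U(y)\theta_U$, where $\{\chi_U^2\}$ is a partition of unity. The
difference $\theta-\theta_U$ is antisymmetric and $O(|x-y|^2)$, hence it is $O(|x-y|^3)$.
Differentiating $\theta_U$ we find that the $1$-forms $\alpha=d_x\theta+A(x)$ and
$\alpha'=d_y\theta-A(y)$ satisfy
\begin{equation}\label{e:alpha}
\alpha=\beta(y,x-y)+O(|x-y|^2),\qquad \alpha'=\beta(y,x-y)+O(|x-y|^2).
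\end{equation}

We look for the phase in the form $\Psi=\theta+i\varphi$. Write
$\xi^2=\sum\gm^{ab}\xi_a\xi_b$ for a complex covector $\xi$. By \eqref{e:box},
\begin{equation}\label{e:conj}
k^{-1}e^{-ik\Psi}\mL\,e^{ik\Psi}=k\,e_\varphi+\mathcal T_0+k^{-1}\mathcal T_1,\qquad
e_\varphi=\tfrac12(\alpha+i\,d_x\varphi)^2+\tfrac12(\alpha'+i\,d_y\varphi)^2,
\end{equation}
where $\mathcal T_0,\mathcal T_1$ are differential operators that do not depend on $k$.

\begin{lem}\label{l:phase}
There is $\varphi\in\cC^\infty(D\times D)$ such that $e_\varphi$ is flat,
$\varphi=\varphi_2(y,x-y)+O(|x-y|^3)$ in every chart, and $\Psi=\theta+i\varphi$ satisfies
\eqref{e:main4} on every compact subset of $D\times D$.
\end{lem}

\begin{proof}
In a chart put $v=x-y$ and write the Taylor series of $\varphi$ as
$\sum_{m\ge2}\varphi_m(y,v)$, with $\varphi_m$ homogeneous of degree $m$ in $v$. In the
variables $(y,v)$ the operators $d_x$ and $d_y$ become $d_v$ and $d_y-d_v$. By
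\eqref{e:alpha} and \eqref{e:beta}, the part of $e_\varphi$ of degree at most $2$ is
$|\beta|^2-|d_v\varphi_2|^2=0$. For $m\ge3$ the part of degree $m$ is
\[
-\sum_\nu|\mu_\nu|\,v_{(\nu)}\cdot\pr_{v_{(\nu)}}\varphi_m
+\text{terms determined by }\varphi_2,\dots,\varphi_{m-1}.
\]
The operator applied to $\varphi_m$ is $2\sum\gm^{ab}(\pr_{v_a}\varphi_2)\pr_{v_b}$. It is
smooth in $y$, and it has positive eigenvalues on homogeneous polynomials of degree $m$.
Hence exactly one Taylor series with quadratic part $\varphi_2$ makes $e_\varphi$ flat. By
uniqueness these series agree on overlapping charts. Borel's lemma
\cite[Theorem 1.2.6]{Hor03} and a partition of unity give a function $\varphi$ on $D\times D$
with this Taylor series.

Put $\varphi^\dagger(x,y)=\ol{\varphi(y,x)}$. Since $\alpha(x,y)=-\alpha'(y,x)$, we have
$e_{\varphi^\dagger}=(e_\varphi)^\dagger$. Also $\varphi^\dagger$ has quadratic part
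$\varphi_2$. So $\varphi-\varphi^\dagger$ is flat, and by averaging we may assume
$\varphi=\varphi^\dagger$. There is a neighborhood of the diagonal in which
$\operatorname{Re}\varphi>0$ for $x\ne y$. Take a symmetric cut-off $0\le\chi\le1$, supported
there and equal to $1$ near the diagonal, and replace $\varphi$ by $\chi\varphi+1-\chi$. Then
$\operatorname{Re}\varphi>0$ for all $x\neq y$, and \eqref{e:main4} follows because
$\varphi_2$ is positive definite.
\end{proof}

\section{Rescaled kernels and the model operator}\label{s:model}

Fix a chart $U\subset\R^{2n}$ and a compact set $Y\subset U$, and put $t=k^{-1/2}$. In this
section a \emph{kernel} is a $k$-dependent $\End\Lambda$-valued distribution $K(x,y)$,
supported in a fixed compact subset of $U\times Y$. Its rescaling is
\[
\widetilde K(y,Z)=t^{2n}\,(e^{-ik\theta}K)(y+tZ,y),\qquad Z\in\R^{2n}.
\]

For $s\in\mathbb Z$ let $\cA^s$ be the space of $\End\Lambda$-valued distributions $F(y,Z)$,
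vanishing for $y\notin Y$, such that $y\mapsto Z^\kappa F(y,\cdot)$ is smooth with values in
$H^s(\R^{2n})$ for every multi-index $\kappa$. Its seminorms are
$\sup_y\|Z^\kappa\pr_y^{\kappa'}F\|_{H^s}$. We write $\cA^s_\pm$ for the elements with values
in $\End^\pm\Lambda$. Thus $\cA^s$ consists of distributions with rapid decay in $Z$. For
example, $a(y)\delta(Z)\in\cA^{-n-1}$ if $a$ is smooth and supported in $Y$.

\begin{defn}
Let $\bK=\sum_{r\ge0}t^r\bK_r\in\cA^s[[t]]$. We write $K\sim\bK$ in $\cA^s$ if
$\widetilde K-\sum_{r<R}t^r\bK_r$ is $O(t^R)$ in each seminorm of $\cA^s$, for every $R$.
A formal series is \emph{invariant} if the substitution $\sigma\colon(t,Z)\mapsto(-t,-Z)$
leaves it unchanged.
\end{defn}

Under rescaling, $t\nabla_a$ and $t\nabla'_a$ become
\begin{equation}\label{e:resc}
\pr_{Z_a}+it^{-1}\alpha_a(y+tZ,y)\qquad\text{and}\qquad
-\pr_{Z_a}+t\pr_{y_a}+it^{-1}\alpha'_a(y+tZ,y).
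\end{equation}
Let $\bD_1,\bD_2$ be the Taylor series in $t$ of the rescaled operators $t\mD_1,t\mD_2$.
By \eqref{e:alpha} they contain no negative powers of $t$. Their coefficients are first order
differential operators, smooth in $y$ and polynomial in $Z$, which map $\cA^s_\pm$ to
$\cA^{s-1}_\mp$. The operators $\bD_1$ and $\bD_2$ commute with each other and anticommute
with $\sigma$. The series corresponding to $k^{-1}\mL$ is
\[
\bL=\bD_1^2+\bD_2^2 .
\]

Put $\gamma(y,Z)=e^{-\varphi_2(y,Z)}$, and let $\bE$ be the Taylor series in $t$ of
$\exp(-t^{-2}\varphi(y+tZ,y))$. It is invariant, and $\gamma^{-1}\bE=1+O(t)$ has coefficients
that are polynomial in $Z$. Let $\cP$ be the space of formal power series in $tZ$ and $t^2$
whose coefficients are smooth $\End\Lambda$-valued functions of $y$ supported in $Y$.
Equivalently, $\sum t^rp_r\in\cP$ if the series is invariant and each $p_r$ is a polynomial in
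$Z$ of degree at most $r$ with such coefficients.

Consider a symbol $b\sim\sum b_rk^{n-r}$, with $b$ and all $b_r$ supported in a fixed compact
subset of $U\times Y$. The Taylor series $\bb$ of $\sum t^{2r}b_r(y+tZ,y)$ belongs to $\cP$.
By Borel's lemma, applied in $x-y$ and in $k^{-1}$, every element of $\cP$ arises in this way.

\begin{lem}\label{l:rules}
\begin{itemize}
\item[(a)] If $K\sim\bK$ in $\cA^s$, then $t\mD_1K\sim\bD_1\bK$ and $t\mD_2K\sim\bD_2\bK$ in
$\cA^{s-1}$.
\item[(b)] For every polynomial $\bK\in\cA^s[t]$ there is a kernel $K\sim\bK$ in $\cA^s$.
\item[(c)] For $b$ as above, $e^{ik\Psi}b\sim\bE\bb$ in $\cA^s$ for every $s$.
\item[(d)] If $K\sim\bK$ in $\cA^{-n-1}$ and $\bK=O(t^R)$ with $R\ge0$, then
\[
|(Ku,v)|\le Ct^Rk^{9n+9}\|u\|\,\|v\|,\qquad u,v\in\Ran P.
\]
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $a\in\cC_0^\infty(U\times U)$ is $O(|x-y|^p)$. By Taylor's formula,
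$t^{-p}a(y+tZ,y)$ is smooth in $(t,y,Z)$ for $0\le t\le1$, and each of its derivatives is
bounded by a power of $1+|Z|$. Hence its Taylor remainder of order $R$ in $t$ acts on $\cA^s$
as a multiplier of size $O(t^R)$. Below, $\chi\in\cC_0^\infty(U\times U)$ equals $1$ near
$\{(y,y);\,y\in Y\}$ and near the support of the given kernel, if there is one.

For (a), apply this observation to the coefficients of the operators multiplied by $\chi$.
For (b), take $\widetilde K=\chi(y+tZ,y)\bK$. For (c), apply it to $\chi\varphi$ and $b_r$,
and note that $\operatorname{Re}t^{-2}\varphi(y+tZ,y)\ge c|Z|^2$ on the support of the
amplitude. All derivatives in $(t,y,Z)$ of $e^{-t^{-2}\varphi(y+tZ,y)}b_r(y+tZ,y)$ are
therefore bounded by a polynomial times $e^{-c|Z|^2}$, and we can expand in $t$. The
remainders of $b$ are bounded in the same way.

For (d), put $w=\chi e^{ik\theta}\rho(x)\rho(y)\,\ol{v(x)}\otimes u(y)$. Then
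$(Ku,v)=\int\langle\widetilde K(y,\cdot),w(y+t\,\cdot,y)\rangle\,dy$. Since
$(1+|Z|^2)^{-n}\in L^2(\R^{2n})$, this is at most
\[
C\sup_y\big\|(1+|Z|^2)^n\widetilde K(y,\cdot)\big\|_{H^{-n-1}}\,|w|_{\cC^{n+1}}
\le Ct^R|w|_{\cC^{n+1}}.
\]
By Lemma \ref{l:ell}, $|w|_{\cC^{n+1}}\le Ck^{n+1}(k^{4n+4})^2\|u\|\,\|v\|$.
\end{proof}

We now compute the constant term $\mH$ of $\bL$. At $t=0$ the operators \eqref{e:resc} are
$\pr_{Z_a}+i\beta_a$ and $-\pr_{Z_a}+i\beta_a$. When they are inserted in \eqref{e:box} and
the results are added, the cross terms cancel. With $\Delta=\sum\gm^{ab}(y)\pr_{Z_a}\pr_{Z_b}$
we obtain
\begin{equation}\label{e:H}
\mH F=\Big(-\Delta+\frac14\sum_\nu\mu_\nu^2|Z_{(\nu)}|^2\Big)F+VF+FV.
\end{equation}
For each $y$ this is a harmonic oscillator. Let $h_m$, $m\in\N^{2n}$, be its Hermite
functions, so that $h_0$ is a multiple of $\gamma$. By \eqref{e:V}, the functions
$h_m\,\ol w^I\otimes(\ol w^J)^*$ form an orthogonal eigenbasis, with eigenvalues
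\[
\sum_\nu|\mu_\nu|(m_{2\nu-1}+m_{2\nu})+\epsilon_I+\epsilon_J .
\]
We recall three standard facts, cf.\ \cite[Chapter 1]{Tha93}, \cite[Appendix to V.3]{RS80}.
Every tempered distribution is the sum of its Hermite series. The $h_m$ with $|m|\le r$ span
$\gamma$ times the polynomials of degree at most $r$. For $p\in\N$ the norm of
\[
\mathcal B^p=\{F;\ Z^\kappa\pr_Z^{\kappa'}F\in L^2\text{ for }|\kappa|+|\kappa'|\le p\}
\]
is equivalent to the $\ell^2$ norm of the Hermite coefficients with weight $(1+|m|)^{p/2}$.

It follows that, for each $y$,
\begin{equation}\label{e:ker}
\Ker\mH=\C\,\gamma\IW\quad\text{in }\cS'(\R^{2n},\End\Lambda).
\end{equation}
As $\IW\in\End^+\Lambda$, it also follows that $\mH\colon\mathcal B^{p+2}\to\mathcal B^p$ is an
isomorphism on $\End^-\Lambda$-valued functions. It depends smoothly on $y$, hence so does its
inverse.

\begin{lem}\label{l:inv}
For every $s$ the operator $\bL\colon\cA^{s+2}_-[[t]]\to\cA^s_-[[t]]$ is bijective.
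\end{lem}

\begin{proof}
Solving order by order, it suffices to show that $\mH\colon\cA_-^{s+2}\to\cA^s_-$ is
bijective. It is injective by \eqref{e:ker}. The operator $S=(1-\Delta)^{-1}$ maps $\cA^s$ to
$\cA^{s+2}$, since all derivatives of its Fourier multiplier are $O((1+|\zeta|)^{-2})$. The
operator $Q=1-\Delta-\mH$ has order zero and polynomial coefficients, so it preserves
$\cA^s_-$. We have $\mH S=1-QS$. Let $F\in\cA^s_-$ and $s+2R\ge0$. Then
$(QS)^RF\in\cA_-^{s+2R}$ is smooth in $y$ with values in $\mathcal B^{s+2R}$, and
\[
G=\sum_{r<R}S(QS)^rF+\mH^{-1}(QS)^RF
\]
solves $\mH G=F$. By \eqref{e:ker}, $G$ does not depend on $R$. The sum lies in $\cA_-^{s+2}$,
and the last term is smooth in $y$ with values in $\mathcal B^{s+2R+2}$. Given $\kappa$, we
have $Z^\kappa\mathcal B^{s+2R+2}\subset H^{s+2}$ for large $R$. Hence $G\in\cA^{s+2}_-$.
\end{proof}

\section{Asymptotic expansion for compactly supported observables}\label{s:exp}

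We keep $U$ and $Y$. The next two lemmas are statements about formal series.

\begin{lem}\label{l:hodge}
Let $\bF\in\cA^s_+[[t]]$ be invariant. There are an invariant $\bK\in\cA_+^s[[t]]$ and series
$\bG_\ell\in\cA_+^{s+2\ell}[[t]]$ such that
\[
\bD_1\bK=\bD_2\bK=0,\qquad \bF=\bK+\bL^\ell\bG_\ell\quad\text{for all }\ell\in\N.
\]
\end{lem}

\begin{proof}
The series $\bD_1\bF$ and $\bD_2\bF$ have values in $\End^-\Lambda$. By Lemma \ref{l:inv} we
may define
\[
\bG_\ell=\bD_1\bL^{-\ell-1}\bD_1\bF+\bD_2\bL^{-\ell-1}\bD_2\bF,\qquad \bK=\bF-\bG_0 .
\]
These are invariant. Since $\bL$ commutes with $\bD_1$ and $\bD_2$, we get
$\bL^\ell\bG_\ell=\bG_0$ and $\bL\bG_0=\bL\bF$. Thus $\bL\bK=0$. Then
$\bL\bD_1\bK=\bL\bD_2\bK=0$, and Lemma \ref{l:inv} gives $\bD_1\bK=\bD_2\bK=0$.
\end{proof}

\begin{lem}\label{l:wkb}
Let $\bK\in\cA^s[[t]]$ be invariant, with $\bL\bK=0$. Then $\bK=\bE\bb$, where $\bb\in\cP$
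has values in $\End\Lambda^{0,j}$.
\end{lem}

\begin{proof}
The operator $\bL$ preserves each block $\operatorname{Hom}(\Lambda^{0,q},\Lambda^{0,q'})$,
because $\Box_k$ preserves the degree. The first non-zero coefficient of a block of $\bK$ lies
in $\Ker\mH$. By \eqref{e:ker}, only the block $q=q'=j$ can be non-zero.

Write $\bb=\bE^{-1}\bK=\sum t^rp_r$. This series is invariant, and $\gamma p_r\in\cA^s$. The
operator $\bE^{-1}\bL\bE$ annihilates $\bb$ and has constant term $\gamma^{-1}\mH\gamma$. It
is the Taylor series of \eqref{e:conj} under the substitution $x-y=tZ$, $k^{-1}=t^2$. Since
$e_\varphi$ is flat, it maps $\cP$ into $\cP$.

Suppose that $\sum_{l<r}t^lp_l\in\cP$, which is trivially true for $r=0$. The coefficient of
$t^r$ in $\bE^{-1}\bL\bE\,\bb=0$ shows that $\mH(\gamma p_r)$ is $\gamma$ times a polynomial
of degree at most $r$. So its Hermite coefficients with $|m|>r$ vanish. The corresponding
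eigenvalues are positive, so the same is true of $\gamma p_r$. Hence $p_r$ is a polynomial of
degree at most $r$. Its coefficients are smooth in $y$ because $p_r$ is smooth in $y$ as a
distribution in $Z$. By induction, $\bb\in\cP$.
\end{proof}

We now pass from formal series to operators.

\begin{thm}\label{t:local}
Let $F$ be a family of bounded operators whose kernel satisfies $F\sim\bF$ in $\cA^{-n-1}$,
where $\bF\in\cA_+^{-n-1}[[t]]$ is invariant. There is a symbol $b\sim\sum b_rk^{n-r}$ with
values in $\End\Lambda^{0,j}$, supported in a compact subset of $U\times Y$ and depending only
on $\bF$, such that the operator $K$ with kernel $e^{ik\Psi}b$ satisfies $PFP\equiv K$.
Moreover,
\begin{equation}\label{e:lead}
b_0(y,y)=\frac{\int\gamma\Tr(\bF_0\IW)\,dZ}{\int\gamma^2\,dZ}\;\IW .
\end{equation}
\end{thm}

\begin{proof}
Take $\bK=\bE\bb$ and $\bG_\ell$ from Lemmas \ref{l:hodge} and \ref{l:wkb}, and choose $b$
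with Taylor series $\bb$. By Lemma \ref{l:rules}(c), $K\sim\bK$ in every $\cA^s$. The term
$\bK_0=\gamma\,b_0(y,y)$ lies in $\Ker\mH$, while $\bF_0-\bK_0$ lies in the range of $\mH$ and
is therefore orthogonal to $\gamma\IW$. This proves \eqref{e:lead}.

We first show that $K\equiv PKP$. By Lemma \ref{l:rules}(a), $t^2\mD_1^2K\sim0$ and
$t^2\mD_2^2K\sim0$ in $\cA^0$. So these kernels are $O(k^{-\infty})$ in $L^2(M\times M)$, and
$\Box_kK\equiv0\equiv\Box_kK^*$. The operators $K$ and $K^*$ take values in smooth forms $u$
with compact support. For such $u$ the spectral theorem gives
\begin{equation}\label{e:gap}
\|(1-P)u\|\le\lambda^{-1}\|\Box_ku\|\le k^N\|\Box_ku\|.
\end{equation}
Hence $(1-P)K\equiv0\equiv K(1-P)$, as required.

It remains to show that $P(F-K)P\equiv0$. Fix $\ell\ge1$. By Lemma \ref{l:rules}(b) there is a
kernel $G$ whose expansion in $\cA^{-n-1+2\ell}$ is a polynomial equal to $\bG_\ell$ modulo
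$t^\ell$. By Lemma \ref{l:rules}(a), the kernel $F-K-k^{-\ell}\mL^\ell G$ has an expansion in
$\cA^{-n-1}$ which is $O(t^\ell)$. Let $u,v\in\Ran P$ be unit vectors. Since $G$ has compact
support,
\[
\big((\mL^\ell G)u,v\big)=\sum_{r=0}^\ell\binom\ell r\big(G\,\Box_k^ru,\Box_k^{\ell-r}v\big),
\]
where $\Box_k^ru$ and $\Box_k^{\ell-r}v$ belong to $\Ran P$ and have norms at most $\lambda^r$
and $\lambda^{\ell-r}$. Applying Lemma \ref{l:rules}(d) to $F-K-k^{-\ell}\mL^\ell G$ and to
$G$, we get
\[
\big|\big((F-K)u,v\big)\big|\le C_\ell\,k^{9n+9}\big(k^{-\ell/2}+(\lambda/k)^\ell\big).
\]
Since $\lambda/k\le k^{-1/N}$ and $\ell$ is arbitrary, the theorem follows.
\end{proof}

\begin{cor}\label{c:cpt}
Let $f\in\cC_0^\infty(D)$. Then $PfP\equiv K_f$, where $K_f$ has kernel $e^{ik\Psi}b$, and
$b\sim\sum b_rk^{n-r}$ is a symbol with values in $\Lambda^{0,j}\boxtimes(\Lambda^{0,j})^*$
supported in a compact subset of $D\times\supp f$. It does not depend on $N$ or $\lambda$, and
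$b_0(y,y)=(2\pi)^{-n}f(y)|\det\dot R^L(y)|\IW(y)$.
\end{cor}

\begin{proof}
By a partition of unity we may assume that $Y=\supp f$ lies in a chart. The rescaled kernel of
multiplication by $f$ is exactly $f(y)\rho(y)^{-1}\delta(Z)\operatorname{Id}$, so Theorem
\ref{t:local} applies. In \eqref{e:lead} we use $\gamma(y,0)=1$ and
$\rho\int\gamma^2\,dZ=\prod_\nu2\pi/|\mu_\nu|$.
\end{proof}

\section{Estimates away from the diagonal and proof of the main results}\label{s:proof}

No further analysis is needed for the decay away from the diagonal. For
$\chi,\tau\in\cC_0^\infty(D,[0,1])$ write $\chi\prec\tau$ if $\tau=1$ near $\supp\chi$. In
this case $K_{\chi^2}(1-\tau)=0$, so Corollary \ref{c:cpt} gives
\begin{equation}\label{e:off}
\|\chi P(1-\tau)\|^2=\|(1-\tau)P\chi^2P(1-\tau)\|=O(k^{-\infty}).
\end{equation}
For every bounded $f\in\cC^\infty(M)$ it follows that
\begin{equation}\label{e:loc}
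\chi PfP\equiv\chi P\tau fP\equiv\chi K_{\tau f}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $D\subset M(j)$ be a neighborhood of $\ol D_0$ on which the frame of $L$ is defined.
Choose $\chi\prec\tau$ with $\chi=1$ near $\ol D_0$. By Lemma \ref{l:ell}, each derivative of
the kernel of $\chi(PfP-K_{\tau f})$ is locally bounded by a power of $k$. By \eqref{e:loc} and
Lemma \ref{l:interp},
\[
|PfP(x,y)-K_{\tau f}(x,y)|_{\cC^m(D_0\times D')}=O(k^{-\infty})
\qquad\text{for }D'=D_0\text{ and }D'=D_1 .
\]
The operator $T^{(q),f}_{k,\lambda}$ is the restriction of $PfP$ to $(0,q)$-forms.

If $q\ne j$, then $K_{\tau f}$ vanishes on $(0,q)$-forms, and \eqref{e:main1} follows. If
$\ol D_0\cap\ol D_1=\emptyset$, then $\operatorname{Im}\Psi$ has a positive lower bound on the
part of the support of $K_{\tau f}$ lying in $\ol D_0\times\ol D_1$. So $K_{\tau f}$ is
exponentially small there with all its derivatives; the change of frame on $D_1$ costs only
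powers of $k$. This gives \eqref{e:main1} again.

For $q=j$ and $D'=D_0$ we obtain \eqref{e:main2}, with $b_f$ the restriction to
$D_0\times D_0$ of the symbol of $K_{\tau f}$. Finally, \eqref{e:main3} follows from Corollary
\ref{c:cpt} and \eqref{e:main4} from Lemma \ref{l:phase}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comp}]
Choose $\chi\prec\tau\prec\tau'$ with $\chi=1$ near $\ol D_0$. By \eqref{e:off} and
\eqref{e:loc},
\[
\chi PfPgP\equiv\chi P\,(\tau fPgP)\,P\equiv\chi P\,(\tau fK_{\tau'g})\,P .
\]
By construction, $\tau fK_{\tau'g}$ is a finite sum of kernels $e^{ik\Psi}b$, each supported
in a chart. By Lemma \ref{l:rules}(c), Theorem \ref{t:local} applies to each of them. Here
$\bF_0$ is already a multiple of $\gamma\IW$, so by \eqref{e:lead} the leading coefficient on
the diagonal is unchanged. On $D_0$ these coefficients add up to
$(2\pi)^{-n}fg|\det\dot R^L|\IW$. We conclude as in the preceding proof, applying Lemma
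\ref{l:ell} to $B=fPg$.
\end{proof}

\begin{rem}
The lower bound on $\lambda$ was used only in \eqref{e:gap}, and only for $(0,j)$-forms
supported in $D$. Suppose that $\|(1-P^{(j)}_{k,0})u\|\le Ck^N\|\Box_k^{(j)}u\|$ for all such
forms, which is the small spectral gap condition of \cite{HM14}. Then both theorems hold also
for $\lambda=0$, that is, for the Toeplitz operators on harmonic forms.
\end{rem}

\end{document}
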